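\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Comment}[Theorem]{Comment}
\newtheorem{Question}{Question}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\Bbbk}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Lot}{\otimes^{L}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[The half-twist is a perverse equivalence]{The categorified half-twist of a symmetrizable Kac-Moody algebra is a perverse equivalence}
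\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Webster lifted the braiding of integrable highest weight representations of $U_q(\g)$ to derived equivalences between tensor product algebras. We prove that the half-twists are perverse equivalences for the isotypic filtration, and that the bijections they induce on simple modules are the cactus group action on crystals. This holds for all symmetrizable Kac-Moody algebras, for all highest weights, and in all characteristics. The proof rests on a formula for the half-twist in terms of a reflection of diagrams and a complex of Coxeter type. As applications, we show that tensor product algebras are Auslander-Gorenstein, find the projective dimensions of their tilting and injective modules, and construct real variations of stability conditions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra. The factors in a tensor product of integrable highest weight representations of $U_q(\g)$ can be exchanged using the $R$-matrix, and the factors in a tensor product of crystals can be exchanged using the crystal commutor \cite{HK,KT1,S}. In finite type, Kamnitzer and Tingley \cite{KT2} connected these operations by means of the formula
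\begin{equation}\label{KReq}
R=(X^{-1}\otimes X^{-1})\Delta(X)
\end{equation}
of \cite{KR,LS}, in which the ``half-twist'' $X$ comes from the longest element of the Weyl group. Tingley \cite{T} found a substitute for Equation (\ref{KReq}) which holds for all $\g$. He had two aims: to relate the braiding to the commutor beyond finite type, and to give a meaning to the half-twist there.

We take up both aims one categorical level higher. Webster \cite{W1} defined an algebra $T$ whose modules categorify $V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_\ell}$, along with derived equivalences which lift the braiding. These are the functors underlying his knot homologies. The simple $T$-modules $L(b)$ are indexed by the crystal $B_{\lambda_1}\otimes\cdots\otimes B_{\lambda_\ell}$ \cite{LW}. Let $\BB$ be the functor of the half-twist braid, and let $\xi$ be the reversal of tensor factors defined by the commutor. We show that, if $b$ lies in a component of highest weight $\nu$, then
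\begin{equation}\label{intro1}
\BB L(b)\ \equiv\ L(\xi b)\,[\hgt(\lambda_1+\cdots+\lambda_\ell-\nu)]
\end{equation}
modulo simple modules from components of highest weight less than $\nu$. That is, $\BB$ is a perverse equivalence in the sense of Chuang and Rouquier \cite{CR}. The same holds for the half-twist of any consecutive set of factors, so the whole cactus group action can be read off from the categorical braid group action.

In place of the longest element we use the left-right reflection $\rho$ of diagrams. This is not defined on $T$, but it is defined on a larger algebra of which $T$ is a quotient. For that algebra we construct a complex $\Theta$ of induction and restriction functors, and prove that
\begin{equation}\label{intro2}
\BB\cong\rho\circ\Theta^{-1}[n],
\end{equation}
where $n$ is the number of black strands in the diagrams.

Several related perversity theorems are known. Losev treated category $\mathcal O$ \cite{Lo1} and quantized symplectic resolutions \cite{Lo2}. These results concern $T$ when it has such a model, which requires special $\g$, special weights and characteristic zero. Halacheva, Licata, Losev and Yacobi \cite{HLLY} proved the analogue of (\ref{intro1}) for the braid group of $\g$ itself, in simply laced finite type. Aganagi\'c \cite{A} argued from mirror symmetry that braiding should be perverse with respect to fusion, and Webster \cite[Theorem 6.28]{W2} constructed a real variation of stability conditions for the cylindrical algebras arising there. Halacheva \cite{H} has reported work in progress with Beserra on Webster's $R$-matrix functors as perverse equivalences; we know of no written account. Our argument uses no geometric model, and places no restriction on $\g$, the weights or the characteristic.

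The complex $\Theta$ is modeled on the Alvis-Curtis duality complex of a Hecke algebra, and for $\ell=1$ Equation (\ref{intro2}) is an analogue of a theorem of Kato \cite{Ka} and Linckelmann-Schroll \cite{LiS}. The idea of deducing perversity from compatibility with restriction comes from Chuang and Rouquier's treatment of that duality (see \cite{CR,DJ}).

Section \ref{background} contains the definitions and the results we quote. Equation (\ref{intro2}) is proved in Section \ref{maketheta}, and Equation (\ref{intro1}) in Section \ref{main} (Theorem \ref{main_th}). Section \ref{apps} gives applications to the braiding, to the homological algebra of $T$ and to stability conditions. We end with two questions in Section \ref{Questions}.

\section{Background}\label{background}

\subsection{Conventions}
We use the following notation throughout.

$\bullet$ $\g$ has simple roots $\alpha_i$ and coroots $\alpha_i^\vee$, for $i$ in a finite set $I$. Weights are ordered by dominance, and $\hgt(\sum n_i\alpha_i)=\sum n_i$.

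$\bullet$ $\kk$ is an algebraically closed field of any characteristic.

$\bullet$ $\lambda_1,\dots,\lambda_\ell$ are dominant integral weights, with $\ell\geq1$. For an interval $K\subset[1,\ell]$, $\lambda_K=\sum_{k\in K}\lambda_k$. We omit the subscript $K$ from any notation when $K=[1,\ell]$.

$\bullet$ $B_\nu$ is the crystal of $V_\nu$, viewed as a subset of $B_\infty$, and $h_\nu$ is its highest weight element. Kashiwara's involution of $B_\infty$ is $z\mapsto z^*$. If $h$ is a highest weight element of weight $\nu$ in a tensor product of such crystals and $z\in B_\nu$, then $z\cdot h$ is the corresponding element of the component of $h$.

$\bullet$ Tensor products of crystals are written in the order opposite to Kashiwara's, so highest weight elements of $B_\nu\otimes B_\mu$ have the form $z\otimes h_\mu$.

$\bullet$ For $b=b_1\otimes\cdots\otimes b_\ell\in B_{\lambda_1}\otimes\cdots\otimes B_{\lambda_\ell}$, $\nu_K(b)$ is the highest weight of the component containing $\bigotimes_{k\in K}b_k$, and $d_K(b)=\hgt(\lambda_K-\nu_K(b))$.

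$\bullet$ Modules are ungraded left modules unless stated otherwise. Complexes are indexed homologically, so that $M[j]$ has the module $M$ in degree $j$.

\subsection{Tensor product algebras}
Call the elements of $I$ \emph{black letters}, and introduce \emph{red letters} $r_1,\dots,r_\ell$. A \emph{word} is a finite sequence of letters in which no red letter is repeated.

Fix polynomials $Q_{ij}(s,t)=Q_{ji}(t,s)$ for $i,j\in I$ as usual: $Q_{ii}=0$, and for $i\ne j$ we have $Q_{ij}(s,0)\neq0$ and $Q_{ij}$ is homogeneous of degree $-2(\alpha_i,\alpha_j)$, where $\deg s=(\alpha_i,\alpha_i)$ and $\deg t=(\alpha_j,\alpha_j)$. Extend them to red letters by
\[
Q_{i\,r_k}(s,t)=Q_{r_k\,i}(t,s)=s^{\langle\alpha_i^\vee,\lambda_k\rangle},\qquad Q_{r_kr_m}=1\quad(k\neq m).
\]
Let $\Lambda$ be the resulting quiver Hecke algebra, with dots on red strands set to zero. Thus for words of length $N$ it is generated by orthogonal idempotents $e(u)$, dots $x_1,\dots,x_N$ and crossings $\psi_1,\dots,\psi_{N-1}$. The dots commute with each other and with the $e(u)$, distant crossings commute, $\psi_me(u)=e(s_mu)\psi_m$, $x_me(u)=0$ if $u_m$ is red, and
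\begin{align}
\label{slide}(\psi_mx_k-x_{s_m(k)}\psi_m)e(u)&=\delta_{u_m,u_{m+1}}(\delta_{k,m+1}-\delta_{k,m})e(u),\\
\psi_m^2e(u)&=Q(x_m,x_{m+1})e(u),\\
(\psi_{m+1}\psi_m\psi_{m+1}-\psi_m\psi_{m+1}\psi_m)e(u)&=\delta_{u_m,u_{m+2}}\tfrac{Q(x_m,x_{m+1})-Q(x_{m+2},x_{m+1})}{x_m-x_{m+2}}e(u),
\end{align}
where $Q=Q_{u_mu_{m+1}}$. We picture $ab$ as the diagram $a$ stacked on top of $b$.

Fix a reduced expression for each permutation $v$. By the basis theorem \cite{KL}, \cite[Theorem 3.7]{R}, $\Lambda$ has a basis $\psi_vx^ae(u)$, where $x^a$ runs over monomials in the dots on black strands. We filter $\Lambda$ by the number of crossings. In $\gr\Lambda$ dots slide through crossings, the braid relations hold, and a diagram vanishes if two of its strands cross twice.

The relations are preserved by the involution $\rho$ which reflects a diagram in a vertical line and multiplies each crossing of two black strands by $-1$. We have $\rho(e(u))=e(\bar u)$, where $\bar u$ is $u$ read backwards.

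Let $A$ be spanned by the diagrams whose red letters are $r_1,\dots,r_\ell$, in that order, at both top and bottom. It is the direct sum of unital algebras indexed by the number $n$ of black strands, and we usually work with one $n$ at a time. Let $e_0$ be the sum of the $e(u)$ for which $u$ begins with a black letter. Webster's \emph{tensor product algebra} is $T=A/Ae_0A$. We call $u$ a \emph{word of} a module or complex $M$ if $e(u)H_*(M)\neq0$. So $T$-modules are the $A$-modules whose words all begin with a red letter.

For a permutation $w$ of the red letters, let $A^w$ and $T^w$ be the algebras for the new order. Let $\tX_w\subset\Lambda$ be the $(A^w,A)$-bimodule spanned by diagrams with the old order at the bottom and the new order at the top. If $w_0$ reverses the order, then twisting by $\rho$ turns an $A$-module $M$ into an $A^{w_0}$-module $\rho M$.

\subsection{Induction and restriction}
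A \emph{cutting} $c$ is a list of non-empty \emph{blocks}. Each block consists of a possibly empty run of red letters and a prescribed number of black letters. The runs must concatenate to $r_1,\dots,r_\ell$, and the numbers must add up to $n$. Let $e_c$ be the sum of the $e(u^1\cdots u^k)$, where each $u^j$ is a word of the kind prescribed by the $j^{th}$ block. Each block has its own algebras $A_j$ and $T_j$, and placing diagrams side by side embeds $A_c=A_1\otimes\cdots\otimes A_k$ in $e_cAe_c$. Set
\[
\Res_cM=e_cM,\qquad \Ind_cM'=Ae_c\otimes_{A_c}M'.
\]

\begin{Lemma}\label{cut}
The $A_c$-modules $e_cA$ and $Ae_c$ are projective. The words of $\Ind_cM'$ are the shuffles of $u^1,\dots,u^k$ which keep the red letters in order, for $u^1\cdots u^k$ a word of $M'$. If $w=(w_1,\dots,w_k)$ preserves each run of $c$, and $\tX_{w,c}=\bigotimes_j\tX_{w_j}$, then
\[
e_c\tX_w\cong\tX_{w,c}\otimes_{A_c}e_cA\quad\text{and}\quad \tX_we_c\cong A^we_c\otimes_{A_c^w}\tX_{w,c}.
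\]
In particular,
\begin{equation}\label{rescomm}
\Res_c(\tX_w\Lot_AM)\cong\tX_{w,c}\Lot_{A_c}\Res_cM.
\end{equation}
\end{Lemma}

\begin{proof}
A permutation occurring in $e_c\tX_w$ factors uniquely as $vd$, where $v$ preserves the blocks and $d$ does not cross two strands ending in the same block. Since $w$ preserves the runs, $d$ does not cross two red strands. By the basis theorem $e_c\tX_w=\bigoplus_{d,u}\tX_{w,c}\,\psi_de(u)$, with the same index set for every such $w$, including $w=1$. All the claims follow from this decomposition and its upside-down version.
\end{proof}

Apply the lemma to the cutting which splits off one initial black letter. It shows that $\tX_we_0A$ and $A^we_0\tX_w$ both equal the span of the diagrams in $\tX_w$ which pass through a word beginning with a black letter. The quotient by this span is Webster's $(T^w,T)$-bimodule $X_w$.

\subsection{The braiding and the commutor}
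Write $D^b(T)$ for the bounded derived category of finite dimensional modules.

\begin{Proposition}[{\cite[Sections 4--6]{W1}}]\label{web}
For each $n$, $T$ is finite dimensional and the dots act nilpotently. Furthermore:
\begin{enumerate}
\item $\BB_w=X_w\Lot_T-$ is an equivalence $D^b(T)\to D^b(T^w)$, which lifts the action of the positive braid of $w$. If the lengths of $v$ and $w$ add, then $\BB_v\BB_w\cong\BB_{vw}$.
\item $X_{w_0}$ is a full tilting module, and the full twist $\BB_{w_0}\BB_{w_0}$ is the Serre functor $T^*\Lot_T-$.
\end{enumerate}
\end{Proposition}

Webster uses graded modules and half-bounded complexes. Since $X_w$ has a standard filtration on each side, it has finite projective dimension on each side, so his results hold in the form above. We write $\BB_K$ for the \emph{half-twist}, that is, for $\BB_w$ where $w$ reverses the letters $r_k$, $k\in K$.

\begin{Proposition}[\cite{LV,LW}; see also \cite{TW}]\label{simples}
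\mbox{}
\begin{enumerate}
\item With no red letters, the simple $\Lambda$-modules on which the dots are nilpotent are modules $L_\infty(z)$, $z\in B_\infty$. If $L_i$ is the one dimensional module with word $i$, then $\Ind(L_\infty(z)\boxtimes L_i)$ has simple head $L_\infty(\tilde f_iz)$. Also $\rho L_\infty(z)\cong L_\infty(z^*)$.
\item For $\ell=1$, $T$ is a cyclotomic quiver Hecke algebra. Its simple modules $L(z)$, $z\in B_{\lambda_1}$, are the $L_\infty(z)$ with $r_1$ placed in front of each word.
\item In general $\Delta(b)=\Ind(L(b_1)\boxtimes\cdots\boxtimes L(b_\ell))$ has a simple head $L(b)$. The $L(b)$ are the distinct simple $T$-modules, and the $\Delta(b)$ give a basis of the Grothendieck group. If $E_i$ restricts to words ending in $i$ and deletes that letter, then $E_iL(b)$ has socle $L(\tilde e_ib)$, with $L(0)=0$.
\end{enumerate}
\end{Proposition}

Following \cite{KT1}, the \emph{commutor} $\sigma$ is the crystal isomorphism given on highest weight elements by
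\begin{equation}\label{commutor}
\sigma\big((z\cdot h)\otimes h'\big)=(z^*\cdot h')\otimes h.
\end{equation}
The \emph{reversal} $\xi$ of a tensor product is the identity for one factor, and is defined in general by $\xi_{[1,\ell]}=\sigma\circ(\xi_{[1,\ell-1]}\otimes\Id)$. Let $\xi_K$ be the reversal of the factors in $K$. Savage \cite{S} proved that $\sigma$ is a coboundary structure for all $\g$. Hence the $\xi_K$ satisfy the relations of the cactus group, in particular $\xi_K^2=\Id$, and $\xi=(\xi\otimes\xi)\circ\sigma$ for any splitting of the factors into two intervals.

\subsection{Perverse equivalences}
For finite dimensional algebras, the definition from \cite{CR} takes the following form.

\begin{Definition}
Let $F:D^b(T)\to D^b(T')$ be an equivalence, and let $\delta$ be a function from the simple modules of both algebras to a poset. Then $F$ is \emph{perverse} for $\delta$ if there are a bijection $\phi$ of simple modules preserving $\delta$, and an integer valued function $p$ on the poset, with the following property. For each simple $L$, the composition factors of $H_*(FL)$ are $\phi(L)$, which occurs once and in degree $p(\delta(L))$, and modules $L'$ with $\delta(L')>\delta(L)$.
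\end{Definition}

This says that $F[-p]$ induces an equivalence of abelian categories on each layer of the filtration defined by $\delta$. Composites and inverses of perverse equivalences for $\delta$ are perverse for $\delta$, with the evident shifts and bijections. For inverses this is a descending induction on $\delta$.

\subsection{A useful lemma}
Say that a black letter in a word $u$ is \emph{trapped by $K$} if it lies between two of the letters $r_k$, $k\in K$. Let $\beta_K(u)$ be the sum of the simple roots of the trapped letters. The \emph{depth} $d_K(M)$ of a module or complex is the minimum of $\hgt\beta_K(u)$ over its words.

\begin{Lemma}\label{useful}
\mbox{}
\begin{enumerate}
\item Let $c$ be a cutting with a red letter in every block. Let $M=L(a_1)\boxtimes\cdots\boxtimes L(a_k)$ be a simple $T_1\otimes\cdots\otimes T_k$-module, and set $a=a_1\otimes\cdots\otimes a_k$. Then $\Res_cL(a)\cong M$, and $L(a)$ is the only simple module whose restriction has $M$ as a submodule.
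\item Let $b=z\cdot h$, and let $c$ be the cutting which splits off the last $n-d(b)$ letters as a black block (omitted if empty). Then $\Res_cL(b)\cong L(h)\boxtimes L_\infty(z)$.
\item Every word $u$ of $L(b)$ satisfies $\beta_K(u)\geq\lambda_K-\nu_K(b)$, and equality holds for some word. In particular $d_K(L(b))=d_K(b)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $u^1\cdots u^k$ be a word of $M$. Each $u^j$ begins with a red letter. If a shuffle of these words can be cut according to $c$, its first block therefore contains no letter of $u^2,\dots,u^k$, and so is $u^1$. Repeating this, the shuffle is trivial. Thus $\Res_c\Ind_cM=M$. Since $M$ is simple and generates $\Ind_cM$, the latter has a unique simple quotient, whose restriction is $M$. As $\Ind_cM$ is a quotient of $\Delta(a)$, this simple quotient is $L(a)$. The last claim follows by adjunction.

(2) Every $E_i$ kills $L(h)$, so all words of $L(h)$ end in a red letter. As in (1), this gives $\Res_c\Ind_c(L(h)\boxtimes Y)=L(h)\boxtimes Y$ for any module $Y$ over the black block.

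We use induction on $n-d(b)$, the case $b=h$ being trivial. Write $z=\tilde f_iz'$. The last dot acts on $E_iL(b)$ as a nilpotent endomorphism, so it kills the simple socle $L(z'\cdot h)$. By adjunction and the inductive hypothesis, $L(b)$ is a quotient of $\Ind_c(L(h)\boxtimes Y)$ with $Y=\Ind(L_\infty(z')\boxtimes L_i)$. Hence $\Res_cL(b)=L(h)\boxtimes Y'$ for a non-zero quotient $Y'$ of $Y$. If $Y''\subset Y'$ is simple, then $L(b)$ is also a quotient of $\Ind_c(L(h)\boxtimes Y'')$, which forces $Y'=Y''$. So $Y'$ is the head $L_\infty(z)$ of $Y$.

(3) Write $b=b'\otimes(z\cdot h)\otimes b''$, where the middle factor corresponds to $K$. By (1) and (2), $L(b')\boxtimes L(h)\boxtimes L_\infty(z)\boxtimes L(b'')$ is a restriction of $L(b)$, and $L(b)$ is a quotient of the module induced from it. Words of $L(h)$ begin and end with red letters, and their black letters add up to $\lambda_K-\nu_K(b)$. The trivial shuffles give equality, and other shuffles can only trap more letters.
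\end{proof}

\section{Constructing the complex $\Theta$}\label{maketheta}

Fix the number $n$ of black strands, and set $N=n+\ell$. We first prove Equation (\ref{intro2}) over $A$, where $\rho$ is available. We then show that the braiding functors for $T$ can be computed over $A$.

\subsection{The half-twist formula}

\begin{Definition}
$\Theta$ is the complex of $A$-bimodules with
\[
\Theta_j=\bigoplus_c Ae_c\otimes_{A_c}e_cA\qquad(0\leq j\leq n),
\]
where $c$ runs over cuttings with $j+1$ blocks such that all the red letters lie in one block. The differential is $\sum_m(-1)^{m}\partial_m$, where $\partial_m$ is the natural map $a\otimes a'\mapsto a\otimes a'$ obtained by merging blocks $m$ and $m+1$.
\end{Definition}

Note that $\Theta_0=A$. By Lemma \ref{cut} each $\Theta_j$ is projective on either side, so tensor products with $\Theta$ need not be derived.

\begin{Theorem}\label{formula}
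Let $A'=A^{w_0}$, and let $\Theta'$ be the corresponding complex for $A'$. Both $\tX_{w_0}\otimes_A\Theta$ and $\Theta'\otimes_{A'}\tX_{w_0}$ are quasi-isomorphic to $(\rho A)[n]$ as complexes of $(A',A)$-bimodules.
\end{Theorem}

\begin{proof}
Turning diagrams upside down reduces the second statement to the first, with $A$ and $A'$ exchanged. So let $C=\tX_{w_0}\otimes_A\Theta$, whose terms are sums of the bimodules $\tX_{w_0}e_c\otimes_{A_c}e_cA$. Filter $C$ by the total number of crossings. The decomposition in the proof of Lemma \ref{cut} also holds for $\gr\Lambda$, so $\gr C$ is the complex constructed in the same way from $\gr\Lambda$.

\emph{Step 1: a cellular description of $\gr C$.} Fix a word $u$ at the top. Let $\Sigma$ be the set of strands, with the order $<$ in which they appear in $u$, and number the black strands $1,\dots,n$ in this order. A basis of $e(u)\gr C$ is given by the elements $x^a\psi_v\otimes\psi_d$ in which $\psi_d$ does not cross two strands from the same block. Apart from the monomial $x^a$, such an element is determined by
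\begin{itemize}
\item the order $\prec$ of $\Sigma$ at the bottom, which is any total order with $r_1\prec\cdots\prec r_\ell$;
\item the ordered partition $F$ of $\Sigma$ into blocks at the tensor sign, which is any ordered partition with all red strands in one block.
\end{itemize}
Give $\RR^n$ coordinates $y_s$ indexed by the black strands, and set $y_s=0$ for $s$ red. The partitions $F$ are exactly the faces of the arrangement of hyperplanes $y_s=y_t$, where $s,t$ are not both red. A face with $j+1$ blocks is an open simplicial cone of dimension $j$. We orient it by using the $j$ successive gaps between blocks as coordinates.

Fix $\prec$, and let $\Phi$ be the set of pairs $(s,t)$ with $s<t$ and $s\prec t$. Since $w_0$ reverses the red letters, no such pair has two red strands. For $\alpha=(s,t)\in\Phi$ write $\alpha(y)=y_t-y_s$, and let
\[
D(F)=\{\alpha\in\Phi:\alpha<0\text{ on }F\}.
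\]
In our basis element, pairs in $D(F)$ cross twice, other pairs in $\Phi$ do not cross, and all remaining pairs cross once. Merging two blocks moves the crossings of $\psi_d$ between those blocks across the tensor sign. The result is zero if this brings together the two crossings of a pair in $D(F)$. Otherwise it is the basis element of the merged partition $F'$. So $\partial_m$ sends $F$ to $F'$ if $D(F')=D(F)$, and to zero if not.

It follows that $e(u)\gr C$ is the direct sum, over monomials $x^a$, orders $\prec$ and subsets $D\subset\Phi$, of the cellular complexes computing the Borel-Moore homology of
\[
U_D=\{y\in\RR^n:\alpha(y)<0\text{ for }\alpha\in D,\ \ \alpha(y)\geq0\text{ for }\alpha\in\Phi\setminus D\}.
\]

\emph{Step 2: the homology.} Choose functions $p,p':\Sigma\to\RR$, strictly increasing for $<$ and $\prec$ respectively, with $p(r_k)=-k$ and $p'(r_k)=k$. Then $\eta=p+p'$ vanishes on the red strands, so it is a point of $\RR^n$, and $\alpha(\eta)>0$ for all $\alpha\in\Phi$.

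Suppose $D\neq\Phi$. For $y$ in a hyperplane complementary to $\eta$, the point $y+t\eta$ lies in $U_D$ exactly when $f(y)\leq t<g(y)$. Here $f$ is a maximum of linear functions, and $g$ is a minimum of linear functions (or $\infty$ if $D$ is empty). So $U_D$ is homeomorphic to $\{f<g\}\times[0,1)$, and its Borel-Moore homology vanishes.

On the other hand $U_\Phi$ is open and convex, and contains $-\eta$. Its homology is one dimensional and lies in degree $n$. It is spanned by the sum $[U_\Phi]$ of the chambers in $U_\Phi$, each taken with the standard orientation of $\RR^n$. This cycle has $\binom N2+|\Phi|$ crossings.

Thus $\gr C$ has homology only in its top degree $n$. The filtration is exhaustive and bounded below, so the same holds for $C$, and $\gr H_n(C)=H_n(\gr C)$.

\emph{Step 3: the right action.} If $\prec$ is opposite to $<$, then $\Phi$ is empty. Lift $[U_\emptyset]=[\RR^n]$ to a cycle $\zeta_u\in e(u)H_n(C)e(\bar u)$. Now let $\prec$ be arbitrary, and let $\psi_v\in e(\bar u)A$ be the reduced diagram with order $\prec$ at the bottom. It crosses exactly the pairs in $\Phi$. In $\gr C$, right multiplication by $\psi_v$ kills the term of $[\RR^n]$ indexed by a chamber $F$ unless the lower half of that term crosses no pair in $\Phi$, that is, unless $F\subset U_\Phi$. So $\zeta_u\psi_v$ has leading term $[U_\Phi]$.

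Since dots slide in $\gr C$, we conclude that $\zeta=\sum_u\zeta_u$ freely generates $H_n(C)$ as a right $A$-module, and that $a\mapsto\zeta a$ identifies the filtrations up to a shift. Hence there is a filtered algebra homomorphism $\theta:A'\to A$ with $a\zeta=\zeta\theta(a)$.

\emph{Step 4: $\theta=\rho$.} The two maps agree on idempotents, and by comparing leading terms they agree on dots. Suppose $u_m$ and $u_{m+1}$ are not both red. The leading terms of $\psi_m\zeta_u$ and $\zeta_{s_mu}\psi_{N-m}$ are both the sum of the chambers on which these two strands have the same order as in $u$. The orientations come from numbering the black strands along $u$ and along $s_mu$ respectively, so they are opposite exactly when both strands are black. Therefore
\[
\epsilon=\theta(\psi_me(u))-\rho(\psi_me(u))
\]
has no crossings. This forces $\epsilon=0$ unless $u_m=u_{m+1}$. In that case $\epsilon$ is a polynomial in the dots. Apply $\theta$ and $\rho$ to Equation (\ref{slide}) and subtract, to get $\epsilon\,(x_{N-m}-x_{N+1-m})=0$. So again $\epsilon=0$. These elements generate $A'$, so $\theta=\rho$.
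\end{proof}

\begin{Corollary}\label{cusp}
Let $M$ be an $A$-module.
\begin{enumerate}
\item $\tX_{w_0}\Lot_AM\cong\rho\Hom_A(\Theta,M)[n]$. In particular its homology lies in degrees $0,\dots,n$.
\item If every word of $M$ begins and ends with a red letter, then $\tX_{w_0}\Lot_AM\cong\rho M[n]$, naturally in $M$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Theorem \ref{formula}, $\tX_{w_0}\Lot_A-$ has both a left and a right inverse on derived categories. So it is an equivalence, as is $\Theta\otimes_A-$. The inverse of the latter is its right adjoint $\Hom_A(\Theta,-)$, which gives (1). In (2) we have $\Theta_j\otimes_AM=0$ for $j>0$, so $\Theta\otimes_AM=M$.
\end{proof}

\subsection{Passing from $A$ to $T$}

\begin{Proposition}\label{compare}
For every $w$, $\tX_w\Lot_AT\cong X_w$. Hence $\BB_wM\cong\tX_w\Lot_AM$ over $A^w$, for all $M\in D^b(T)$.
\end{Proposition}

\begin{proof}
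Let $P\subset\Theta$ be the subcomplex given by the cuttings whose last block contains the red letters. Then $H_0(P)=T$. We will show that $P$ is a resolution.

First, $e(u)P$ is acyclic if $u$ begins with a black letter. By Lemma \ref{cut},
\[
e(u)P=\bigoplus_F\psi_{d_F}\otimes e(u_F)A.
\]
Here $F$ runs over ordered partitions of the strands with all red strands in the last block. The word $u_F$ lists the blocks in turn, each in the order inherited from $u$, and $d_F$ is the corresponding permutation. Filter by the length of $d_F$. Merging two blocks either preserves $d_F$, in which case it is the identity on $e(u_F)A$, or lowers the filtration degree.

For a fixed $d$ which occurs, the partitions with $d_F=d$ are described by their sets of cut positions. Such a set must contain all descents of $d$, must lie to the left of all red letters, and is otherwise arbitrary. The first strand of $u$ is black and comes first in its block. The position just after it is therefore to the left of all red letters, and is not a descent. Inserting and removing this cut contracts the associated graded complex, which proves the claim.

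Let $S$ be the ring of symmetric polynomials in the $n$ black dots. It is central, it is a polynomial ring in $n$ variables, and each $\tX_we(u)$ is free of finite rank over it. By the claim, $H_*(P)$ is a finitely generated left $T$-module, so it is finite dimensional. The acyclicity lemma of Peskine and Szpiro \cite{PS} says that a complex of finitely generated free $S$-modules in degrees $0,\dots,n$, whose homology has finite length, is exact in positive degrees. So $P$ is a resolution of $T$ by bimodules which are projective on the left.

Finally, $\tX_w\otimes_AP$ is also a complex of finitely generated free $S$-modules in degrees $0,\dots,n$. Its homology $\Tor^A_*(\tX_w,T)$ is finite dimensional, because $A$ is Noetherian, $\tX_w$ is finitely generated and $T$ is finite dimensional. By the acyclicity lemma, the only homology is $\tX_w\otimes_AT=X_w$.
\end{proof}

\section{Main Theorem}\label{main}

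\begin{Theorem}\label{main_th}
Let $\g$ be any symmetrizable Kac-Moody algebra, let $K\subset[1,\ell]$ be an interval, and let $b\in B_{\lambda_1}\otimes\cdots\otimes B_{\lambda_\ell}$. Then $L(\xi_Kb)$ occurs exactly once as a composition factor of $H_*(\BB_KL(b))$, in degree $\hgt(\lambda_K-\nu_K(b))$. Every other composition factor $L(b')$ has $\nu_K(b')<\nu_K(b)$.

Thus $\BB_K$ is a perverse equivalence for $\lambda_K-\nu_K$, and also for its height $d_K$. The induced bijections on simple modules are the cactus group action defined by the crystal commutor.
\end{Theorem}

\begin{proof}
Write $L=L(b)$ and $d=d_K(b)$. By Proposition \ref{compare} we may compute over $A$. Call $c$ a \emph{$K$-cutting} if one block, the $K$-block, has exactly the red letters indexed by $K$, and there is at most one block on each side of it.

\emph{Step 1: restricting $\BB_KL$.} For a $K$-cutting $c$, Equation (\ref{rescomm}) says that $\Res_c\BB_KL$ is obtained from $\Res_cL$ by applying the half-twist of the $K$-block. This does not change which black letters lie in that block.

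Let $L(b')$ be a composition factor of $H_*(\BB_KL)$. By Lemma \ref{useful}(3) it has a word with $\beta_K=\lambda_K-\nu_K(b')$. Cut this word just before the first and just after the last red letter of $K$. We find that $L$ has a word for this cutting in which the black letters of the $K$-block add up to $\lambda_K-\nu_K(b')$. Using Lemma \ref{useful}(3) again, $\nu_K(b')\leq\nu_K(b)$. So it remains to determine the factors of depth exactly $d$.

Let $c$ be a $K$-cutting with exactly $d$ black letters in the $K$-block. In a word of $\Res_cL$ all $d$ of them must be trapped, so the $K$-block begins and ends with red letters. By Corollary \ref{cusp}(2),
\begin{equation}\label{key}
\Res_c\BB_KL\cong\rho_K(\Res_cL)[d],
\end{equation}
where $\rho_K$ reflects the $K$-block. A simple module of depth $d$ has non-zero restriction to some such $c$, and a module of greater depth has none. Hence all factors of depth $d$ lie in $H_d(\BB_KL)$.

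\emph{Step 2: if $h$ is a highest weight element, then $\rho L(h)\cong L(\xi h)$.} We use induction on $\ell$. For $\ell=1$ there are no black strands and the claim is trivial. For $\ell>1$, write $h=(z\cdot h')\otimes h_{\lambda_\ell}$, where $h'$ is a highest weight element of the first $\ell-1$ factors. By Lemma \ref{useful}(1) and (2), for a suitable cutting,
\[
\Res L(h)\cong L(h')\boxtimes L_\infty(z)\boxtimes L(h_{\lambda_\ell}).
\]
Reflect this, using Proposition \ref{simples}(1) and the inductive hypothesis:
\[
\Res\rho L(h)\cong L(h_{\lambda_\ell})\boxtimes L_\infty(z^*)\boxtimes L(\xi h').
\]
Every word of $L(h)$ ends in $r_\ell$, so every word of $\rho L(h)$ begins with $r_\ell$. Merging the first two blocks therefore does not change the underlying space, and by Proposition \ref{simples}(2) the resulting module is $L(z^*)\boxtimes L(\xi h')$, with $z^*\in B_{\lambda_\ell}$. By Lemma \ref{useful}(1), $\rho L(h)\cong L(z^*\otimes\xi h')$. By Equation (\ref{commutor}),
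\[
\xi h=\sigma\big((z\cdot\xi h')\otimes h_{\lambda_\ell}\big)=z^*\otimes\xi h'.
\]

\emph{Step 3: the case $K=[1,\ell]$.} Write $b=z\cdot h$, and let $c$ be the cutting from Lemma \ref{useful}(2). It depends only on $n$ and $d$. By Equation (\ref{key}) and Step 2,
\[
\Res_cH_d(\BB L)\cong L(\xi h)\boxtimes L_\infty(z).
\]
A composition factor $L(z'\cdot h')$ of depth $d$ contributes $L(h')\boxtimes L_\infty(z')$ to this module. So there is exactly one such factor, and it is $L(z\cdot\xi h)=L(\xi b)$.

\emph{Step 4: general $K$.} Write $b=a_1\otimes a_2\otimes a_3$, where $a_2$ consists of the factors in $K$ and empty factors are omitted. Let $c$ be the cutting from Lemma \ref{useful}(1). Then
\[
\Res_cH_d(\BB_KL)\cong L(a_1)\boxtimes H_d(\BB L(a_2))\boxtimes L(a_3).
\]
By Step 3 this has a composition factor $M=L(a_1)\boxtimes L(\xi a_2)\boxtimes L(a_3)$. So $M$ is a composition factor of $\Res_cL'$ for some composition factor $L'$ of $H_d(\BB_KL)$. Now $\Res_cL'$ is a module over the product of the tensor product algebras of the blocks. Applying Lemma \ref{useful}(1) to any simple submodule shows that $\Res_cL'$ is simple. Hence it is $M$, and $L'=L(\xi_Kb)$.

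To rule out other factors of depth $d$, let $\omega(Y)=\sum_{c}\dim\Res_{c}Y$, summed over the $K$-cuttings with $d$ black letters in the $K$-block. This is additive in $Y$, and positive on simple modules of depth $d$. By Equation (\ref{key}),
\[
\omega(L(\xi_Kb))\leq\omega(H_d(\BB_KL))=\omega(L(b)).
\]
The same argument applies to $\xi_Kb$ in place of $b$. Since $\xi_K^2=\Id$, equality holds, so there is no other factor of depth $d$.
\end{proof}

\begin{Comment}
For a highest weight element $h$ there are no lower terms. Corollary \ref{cusp}(2) and Step 2 give $\BB L(h)\cong L(\xi h)[n]$. More generally, on any module killed by all the $E_i$, the half-twist is the reflection of diagrams shifted by $n$, and the Serre functor is the shift by $2n$.
\end{Comment}

\section{Applications}\label{apps}

\subsection{The braiding}
Let $K=[1,m]$ and $K'=[m+1,\ell]$, and let $w$ exchange these two runs. Then $\BB_w$ lifts the braiding $V\otimes W\to W\otimes V$, where $V$ and $W$ are the corresponding tensor products. Proposition \ref{web} gives a categorical form of Equation (\ref{KReq}):
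\begin{equation}\label{catKR}
\BB_w\cong(\BB_K\BB_{K'})^{-1}\BB.
\end{equation}

\begin{Corollary}
$\BB_w$ is perverse for the function $(d_K,d_{K'},d)$, with the product order on $\mathbb Z^3$. Its shift on $L(b)$ is $\hgt(\nu_K(b)+\nu_{K'}(b)-\nu(b))$, and the induced bijection is the commutor $\sigma$.
\end{Corollary}

\begin{proof}
We have $\xi=\xi_K\xi_{K'}\sigma$, and all of these maps preserve the three depths. By Theorem \ref{main_th}, it suffices to show that $\BB_K$, $\BB_{K'}$ and $\BB^{-1}$ do not lower any of the three depths. Each is then perverse for the triple, and the result follows from Equation (\ref{catKR}).

For $\BB_K$ and $\BB_{K'}$ this follows from Equation (\ref{rescomm}), since they preserve the runs of every $K$-, $K'$- or $[1,\ell]$-cutting. For $\BB^{-1}$, Theorem \ref{formula} gives $\rho(\BB^{-1}M)[n]\cong\Theta'\otimes_{A'}M$. A word of this complex is a shuffle of pieces of a word of $M$, one of which contains all the red letters. Such a shuffle cannot release a trapped letter.
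\end{proof}

\subsection{Homological dimensions}
We first locate the lower terms of the half-twist.

\begin{Lemma}\label{bounds}
If $L(b')$ is a composition factor of $H_j(\BB L(b))$, then $d(b)\leq j\leq d(b')$.
\end{Lemma}

\begin{proof}
The module $L(b')$ survives restriction to a $[1,\ell]$-cutting whose red block has $d(b')$ black letters. So $j\leq d(b')$ by Equation (\ref{rescomm}) and Corollary \ref{cusp}(1).

For the other bound, we show by descending induction on $d(L)\leq n$ that, for simple $L$, $\BB L$ lies in degrees $\geq d(L)$ and $\BB^{-1}L$ lies in degrees $\leq-d(L)$.

Suppose that the lowest degree of $\BB L$ is $j<d(L)$. A simple quotient $L'$ of $H_j(\BB L)$ has $d(L')>d(L)$ by perversity, and gives a non-zero map $L\to\BB^{-1}L'[j]$. By induction the target lies in negative degrees, which is impossible. Similarly, suppose the highest degree of $\BB^{-1}L$ is $j>-d(L)$. A simple submodule $L'$ of $H_j(\BB^{-1}L)$ has $d(L')>d(L)$, and gives a non-zero map $\BB L'[j]\to L$ whose source lies in positive degrees. This is again impossible.
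\end{proof}

Recall that a finite dimensional algebra is \emph{Auslander-Gorenstein} if it has finite injective dimension on both sides, and the $j^{th}$ term of its minimal injective resolution has projective dimension at most $j$. Let $T_\mu$ be the summand of $T$ whose simple modules are the $L(b)$ with $b$ of weight $\mu$.

\begin{Corollary}\label{homdim}
\mbox{}
\begin{enumerate}
\item If $f\in T^{w_0}$ is a primitive idempotent with $fL(b)\neq0$, then the indecomposable right tilting module $fX_{w_0}$ has projective dimension $d(b)$.
\item The injective hull of $L(b)$ has projective dimension $2d(b)$.
\item The least $j$ with $\Ext_T^j(L(b),T)\neq0$ is $2d(b)$.
\item Each non-zero $T_\mu$ is Auslander-Gorenstein. Its injective dimension is the maximum of $2\hgt(\lambda-\nu)$ over the summands $V_\nu$ of $V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_\ell}$ having $\mu$ as a weight. This is also its global dimension whenever that is finite.
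\end{enumerate}
\end{Corollary}

\begin{proof}
(1) For simple $L$ we have $\Tor_j(fX_{w_0},L)=fH_j(\BB L)$. By Lemma \ref{bounds} this vanishes for $j>d(b)$. By Theorem \ref{main_th} it is non-zero for $j=d(b)$ and $L=L(\xi b)$.

(2), (3) Applying Lemma \ref{bounds} twice, a factor $L(b')$ of $H_j(\BB\BB L(b))$ satisfies $2d(b)\leq j\leq2d(b')$. By Theorem \ref{main_th}, $L(b)$ itself occurs in degree $2d(b)$. By Proposition \ref{web}(2),
\[
H_j(\BB\BB L)\cong\Tor_j(T^*,L)\cong\Ext^j(L,T)^*.
\]
This proves (3). Arguing as in (1) proves (2) for the right injective modules $fT^*$. Turning diagrams upside down exchanges left and right modules and preserves words, hence depth, so (2) follows.

(4) If the injective hull of $L(b)$ occurs in the $j^{th}$ term of the minimal injective resolution of $T_\mu$, then $j\geq2d(b)$ by (3). By (2), its projective dimension is at most $j$. The injective dimension of $T_\mu$ on either side is the projective dimension of $T_\mu^*$ on the other, which is given by (2).
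\end{proof}

\begin{Comment}
For the principal block of category $\mathcal O$, the analogues of (1) and (2) are due to Mazorchuk \cite{M}, with Lusztig's $\mathbf a$-function in the role of $d$. The Auslander condition in that setting is due to Ko, Mazorchuk and Mr\dj en \cite{KMM}.
\end{Comment}

\subsection{Stability conditions}
Place each $r_k$ at a point $-y_k$ of the negative real axis, where $y_1>\cdots>y_\ell>y_{\ell+1}=0$. For a word $u$ beginning with $r_1$, let $m_k(u)$ be the length of the string of black letters directly following $r_k$. For $M\in D^b(T)$ define the polynomial
\[
Z_y(M)=\sum_u\chi(e(u)M)\prod_{k=1}^\ell\frac{(y_k-y_{k+1})^{m_k(u)}}{m_k(u)!},
\]
where $\chi$ is the Euler characteristic. The product is the volume of the set of ways to place the black letters on the negative axis so as to spell $u$. Define $Z^w_y$ on $D^b(T^w)$ in the same way, using the chamber of $\RR_{>0}^\ell$ corresponding to $w$. This is a planar version of the central charge in \cite{W2}.

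\begin{Corollary}
We have $Z^w_y(\BB_wM)=Z_y(M)$ as polynomials in $y$. If $M$ is a non-zero module, $Z_y(M)$ is positive on its chamber, and it vanishes to order exactly $d_K(M)$ where the $y_k$, $k\in K$, coincide.

Hence $Z$, together with the pullbacks of the standard $t$-structures under the $\BB_w$, satisfies the axioms of a real variation of stability conditions \cite[Definition 1]{ABM} over $\RR^\ell_{>0}$, with walls $y_k=y_m$.
\end{Corollary}

\begin{proof}
It is enough to check the first claim on $M=\Delta(b)$. The relevant cutting $c$ has one red letter in each block, so by the basis theorem $\tX_we_c$ is projective over $A_c$ for every $w$. By Proposition \ref{compare}, $\BB_w\Delta(b)$ is then a module. Its words, with multiplicity, are the shuffles of words of $L(b_1),\dots,L(b_\ell)$ which have the red letters in the new order. Summing volumes over shuffles gives
\[
Z^w_y(\BB_w\Delta(b))=\prod_k\dim L(b_k)\,\frac{y_k^{n_k}}{n_k!},
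\]
where $L(b_k)$ has $n_k$ black strands. This does not depend on $w$.

For a module, $Z_y(M)$ has non-negative coefficients in the coordinates $y_k-y_{k+1}$. This gives positivity, which is the first axiom, and also the order of vanishing. The second axiom asks that crossing a wall shift the $t$-structure by $j$ on the layer where $Z$ vanishes to order $j$. That is Theorem \ref{main_th} for $|K|=2$, combined with Proposition \ref{web}(1).
\end{proof}

Theorem \ref{main_th} for larger $K$ says that the order of vanishing also governs the passage through faces of higher codimension. For Slodowy slices, such a statement was conjectured in \cite{ABM} and studied in \cite{BL}.

\section{Future directions}\label{Questions}

\begin{Question}
The proof of Theorem \ref{main_th} is local, in that Equation (\ref{rescomm}) reduces it to the strands near those being twisted. Can Theorem \ref{formula} be used in the same way for the cylindrical algebras of \cite{W2}, including those whose Coulomb branch has no symplectic resolution?
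\end{Question}

\begin{Question}
On the layer of depth $d$, the full twist shifts each simple module by $2d$. Is this induced by a natural transformation between the full twist and the shift functor, defined on all of $D^b(T)$? Such transformations could be used to build categorified projectors onto isotypic components for any $\g$.
\end{Question}

\end{document}
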